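\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title[Local Energies and Refined Cyclic Sieving]{Local Energies and Refined Cyclic Sieving on Rectangular $\delta$-semistandard Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmejanov and Elek proved that promotion on rectangular $\delta$-semistandard tableaux of fixed content exhibits the cyclic sieving phenomenon with a generalized Kostka polynomial. We show that this is a sum of many smaller cyclic sieving phenomena. We divide the tableaux into classes according to their mean local energies, which are indexed by pairs of strip shapes. Our first theorem is that each class exhibits cyclic sieving with its own cocharge generating function. Our second theorem evaluates this generating function at roots of unity on every fixed-point set in a class. When the cyclic group has odd order, it follows that the orbit size can be prescribed as well. For even order we find the exact obstruction, which is a sign. Both theorems hold for arbitrary sequences of rectangles, and for Kirillov--Reshetikhin crystals of types $B$, $C$ and $D$. The proof uses commuting products of $R$-matrices.
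\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we refine the cyclic sieving theorem for $\delta$-promotion. Let $\vec\lambda=(\lambda^1,\ldots,\lambda^n)$ be a sequence of rectangular partitions with at most $m$ rows. Let $RT_m(\vec\lambda)$ be the set of highest weight elements of weight zero in the $\mathfrak{sl}_m$-crystal $B_{\lambda^1}\otimes\cdots\otimes B_{\lambda^n}$. We call its elements tableaux and assume that there is at least one. When every $\lambda^i$ is a row or a column, this is the set $RT_m(\delta,\gamma)$ of rectangular $\delta$-semistandard tableaux of Akhmejanov and Elek \cite{AE}, and crystal promotion $\partial$ is their $\delta$-promotion. Throughout, $n=rl$ with $l\geq2$, and $\lambda^{i+r}=\lambda^i$ for all $i$. Then $c=\partial^r$ generates an action of the cyclic group $C_l$ on $RT_m(\vec\lambda)$.

One can carry the $i$th factor of a tableau $T$ once around the cycle, exchanging it with each of the other factors in turn. This produces a new tableau $\tau_i(T)$, and the exchange with the $j$th factor has a local energy $H_{ij}(T)\in\mathbb Z_{\geq0}$. The sum $D(T)=\sum_{i<j}H_{ij}(T)$ is the cocharge of $T$. Its generating function on $RT_m(\vec\lambda)$ is the generalized Kostka polynomial $K_{\mu,\vec\lambda}(q)$, where $\mu$ is the $m$-row rectangle of the appropriate size \cite{SW,Shi}.

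The average of $H_{ij}$ over the $\tau_i$-orbit of $T$ turns out to depend on $i,j$ only through the shapes $\alpha=\lambda^i$ and $\beta=\lambda^j$. We denote it by $\overline H_{\alpha\beta}(T)$. Let $n_\alpha$ be the multiplicity of $\alpha$ in $\vec\lambda$. An \emph{energy class} is a common level set of the functions $\overline H_{\alpha\beta}$, where $\overline H_{\alpha\alpha}$ is omitted if $n_\alpha=2$. Nothing is omitted when $l\geq3$.

Fix a primitive $l$th root of unity $\zeta$. Following \cite{RSW}, a triple $(X,c,f(q))$ exhibits the cyclic sieving phenomenon when $f(\zeta^b)$ counts the set $X^{c^b}$ of fixed points of $c^b$, for every $b$. Let $\kappa$ be the integer $\langle\lambda^1+\cdots+\lambda^n,\rho\rangle$, where $\rho$ is the Weyl vector of $\mathfrak{sl}_m$.

\begin{Thm}\label{thm:csp}
Every energy class $X\subseteq RT_m(\vec\lambda)$ is stable under $c$, and
\begin{align*}
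\Big(X,\ c,\ q^{\kappa}\sum_{T\in X}q^{D(T)}\Big)
\end{align*}
exhibits the cyclic sieving phenomenon.
\end{Thm}

Summing over all classes recovers \cite[Theorem 2]{AE}, which extends the theorem of Rhoades \cite{Rho} and the type A case of Fontaine--Kamnitzer \cite{FK}. Our proof does not use these results. Cyclic sieving on the full set of invariant elements of a crystal is due to Westbury \cite{Wes}, and a version with the energy as statistic appears in \cite{PPSS}.

The classes can be numerous. With $t$ different strip sizes, there are at least a constant times $l^t$ of them already for $m=2$ (Remark \ref{rem:number}). The simplest invariants of a class are the integers $E_\alpha=\sum_\beta n_\beta\overline H_{\alpha\beta}$ with $n_\alpha\geq3$, which can be read from $T$ without averaging.

The closest earlier refinements concern cyclic descents. Ahlbach and Swanson \cite{AS} treated rotation of words. For standard tableaux there is only one shape, $D$ is the major index, and $E_{(1)}$ is the number of cyclic descents. In this one-parameter case Theorem \ref{thm:csp} is the statement of \cite[Conjecture 29]{ALPU}. That paper proves it for two rows, a case also announced by Ahlbach, Rhoades and Swanson.

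Our second result relates the cocharge of a tableau to the size of its own orbit.

\begin{Thm}\label{thm:joint}
For every energy class $X$ and all integers $a,b\geq0$,
\begin{align*}
\sum_{T\in X^{c^a}}\epsilon(T)\,\zeta^{b(\kappa+D(T))}=\big\lvert X^{c^a}\cap X^{c^b}\big\rvert .
\end{align*}
Here $\epsilon(T)=1$, unless the orders of $\zeta^a$ and $\zeta^b$ have the same $2$-part $k>1$. In that case
\begin{align*}
\epsilon(T)=(-1)^{\mathcal E(T)/k^2+2\kappa/k},\qquad \mathcal E=\sum_\alpha n_\alpha E_\alpha .
\end{align*}
\end{Thm}

Theorem \ref{thm:csp} is the case $a=0$. For $l\geq3$ the sign is the same for all terms of the sum. For odd $l$ it is always $1$, so every fixed-point set $X^{c^a}$ exhibits cyclic sieving. By M\"obius inversion, so do the tableaux of $X$ with any prescribed orbit size. Example \ref{ex:sign} shows that this can fail for even $l$. As far as we know, Theorem \ref{thm:joint} is new even for the set of all standard tableaux of a rectangular shape.

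Here is an outline of the argument. We deform the space of invariant tensors with a quantum parameter $v$. At $v=0$ the rotation $P$ of tensor factors becomes promotion up to sign, a fact that Westbury used in \cite{Wes,WesInt}. We then attach a spectral parameter $z_i$ to each factor. Carrying the factors around the cycle gives commuting operators $K_i(z)$, familiar from the quantum Knizhnik--Zamolodchikov equation \cite{FR}. At a point where $z_i=\zeta z_{i+r}$, the operator $G=PK_1\cdots K_r$ becomes the diagonal matrix $\zeta^{D}$ at $v=0$. On the other hand, each $K_i$ is the identity at $v=1$. This forces $P$ and $G$ to have the same trace on every subspace that both preserve. It remains to lift an energy class to such a subspace. We do this for generic $z$, and reach the special point by extending across a set of codimension two.

The statistics are defined in \S2, and \S3 shows that they are conserved. Both theorems are proved in \S4, where they are also extended to the other classical types. We end the introduction with two examples.

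\begin{Ex}\label{ex:main}
Take $m=3$ and $\vec\lambda=((2),(1,1))^3$, so that $\delta=\mathbf{(h,v,h,v,h,v)}$, $l=3$ and $\kappa=9$. This is the first example of \cite{AE}. Its six tableaux fall into two energy classes, shown here as two rows.
\ytableausetup{boxsize=4mm,centertableaux}
\begin{align*}
T_1&=\begin{ytableau}1&1&2&5\\2&3&4&6\\3&4&5&6\end{ytableau}&
T_2&=\begin{ytableau}1&1&2&3\\2&3&4&6\\4&5&5&6\end{ytableau}&
T_3&=\begin{ytableau}1&1&3&4\\2&3&4&6\\2&5&5&6\end{ytableau}\\[2mm]
T_4&=\begin{ytableau}1&1&3&5\\2&3&4&6\\2&4&5&6\end{ytableau}&
T_5&=\begin{ytableau}1&1&2&4\\2&3&4&6\\3&5&5&6\end{ytableau}&
T_6&=\begin{ytableau}1&1&2&4\\2&3&3&6\\4&5&5&6\end{ytableau}
\end{align*}
The first class has $(E_{(2)},E_{(1,1)})=(5,2)$ and is a free orbit. The second has $(E_{(2)},E_{(1,1)})=(6,3)$ and consists of fixed points. The Kostka polynomial splits accordingly as
\[
(q^6+q^8+q^{10})+(2q^9+q^{12}),
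\]
and the two summands take the values $0$ and $3$ at $\zeta$.
\end{Ex}

\begin{Ex}\label{ex:sign}
Take $m=2$ and $\vec\lambda=((2))^4$, so that $l=\kappa=4$. The tableaux
\begin{align*}
\begin{ytableau}1&1&2&2\\3&3&4&4\end{ytableau}\hspace{15mm}
\begin{ytableau}1&1&2&3\\2&3&4&4\end{ytableau}\hspace{15mm}
\begin{ytableau}1&1&3&3\\2&2&4&4\end{ytableau}
\end{align*}
form one class with $E_{(2)}=4$, and their cocharges are $4,6,8$. The middle tableau is the only fixed point of $c$, but it contributes $\zeta^{10}=-1$. This is the sign $(-1)^{16/16+8/4}$ of Theorem \ref{thm:joint} for $a=b=1$.
\end{Ex}

\section{Definitions and Energies of $\delta$-semistandard Tableaux}

\subsection{Tableaux and Promotion}
We use Kashiwara's convention for tensor products of crystals. A highest weight element of weight zero in $B\otimes B'$ is given by a component $C$ of $B$ and a dual component $C'$ of $B'$. It is the highest element of $C$ tensored with the lowest element of $C'$. Take $B=B_{\lambda^1}$ and $B'=B_{\lambda^2}\otimes\cdots\otimes B_{\lambda^n}$. Then \emph{promotion} is the bijection
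\begin{align*}
\partial:RT_m(\lambda^1,\ldots,\lambda^n)\rightarrow RT_m(\lambda^2,\ldots,\lambda^n,\lambda^1),\qquad (C,C')\mapsto(C',C).
\end{align*}
It satisfies $\partial^n=1$ \cite{Wes,AE}, as also follows from Lemma \ref{lem:rotation} below.

Suppose that each $\lambda^i$ is a row or a column. An element $b_1\otimes\cdots\otimes b_n$ then corresponds to the filling with one entry $i$ in row $k$ for each letter $k$ of $b_i$. The entries $i$ form a horizontal strip if $\lambda^i$ is a row and a vertical strip if it is a column, so the filling is $\delta$-semistandard. Standardize horizontal strips from left to right and vertical strips from top to bottom. This turns the modified jeu-de-taquin of \cite{AE} into the ordinary one. Deleting an initial segment of a word changes its recording tableau by deletion and rectification. Hence $\partial$ is $\delta$-promotion.

\subsection{Local Energies}
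For rectangles $\alpha$ and $\beta$ the crystal $B_\alpha\otimes B_\beta$ is multiplicity free, so there is a unique isomorphism $\sigma:B_\alpha\otimes B_\beta\rightarrow B_\beta\otimes B_\alpha$. It is the identity when $\alpha=\beta$. If $b\otimes b'$ lies in the component of shape $\nu\vdash\lvert\alpha\rvert+\lvert\beta\rvert$, let $H(b\otimes b')$ be the number of cells of $\nu$ strictly below row $\max(\ell(\alpha),\ell(\beta))$. By \cite{SW,Shi}, $\sigma$ and $H$ are the combinatorial $R$-matrix and the local energy of the corresponding affine crystals, in the cocharge normalization.

For $1\leq i<n$, write $\sigma_i$ and $H_i$ for $\sigma$ and $H$ applied in positions $i,i+1$ of a tableau. Promotion changes $b_2\otimes\cdots\otimes b_n$ only by crystal operators, so
\begin{align}\label{eq:shift}
\sigma_{i+1}=\partial^{-1}\sigma_i\partial,\qquad H_{i+1}=H_i\circ\partial
\end{align}
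for $1\leq i\leq n-2$. We use \eqref{eq:shift} to define $\sigma_i$ and $H_i$ for all $i\in\mathbb Z/n$.

\begin{Def}
For $T\in RT_m(\vec\lambda)$ and $i<j<i+n$, with indices read modulo $n$, set
\begin{align*}
H_{ij}(T)=H_{j-1}(\sigma_{j-2}\cdots\sigma_i(T)),\qquad \tau_i(T)=\partial^{-1}\sigma_{i+n-2}\cdots\sigma_i(T).
\end{align*}
For $1\leq i\leq n$ set $D_i=\sum_{j=i+1}^nH_{ij}$. The \emph{cocharge} is $D=D_1+\cdots+D_n$.
\end{Def}

Each $\tau_i$ permutes $RT_m(\vec\lambda)$. By \eqref{eq:shift} we have $\tau_{i+1}=\partial^{-1}\tau_i\partial$ and $H_{i+1,j+1}=H_{ij}\circ\partial$. These definitions follow the carrier description of the periodic box-ball system \cite{KTT}, with promotion in place of rotation of words.

\begin{Lem}\label{lem:reset}
If $\lambda^i=\lambda^{i'}$ and $j\neq i,i'$, then $H_{ij}=H_{i'j}$ on $RT_m(\vec\lambda)$.
\end{Lem}
\begin{proof}
After rotating, and possibly exchanging $i$ and $i'$, we may assume $1\leq i<i'<j\leq n$. Then $H_{ij}(T)=H_{i'j}(\sigma_{i'-1}\cdots\sigma_i(T))$. The last exchange $\sigma_{i'-1}$ involves equal shapes and is the identity. So the factors in positions $i',\ldots,n$ are still those of $T$, and $H_{i'j}$ depends only on these.
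\end{proof}

\subsection{Energy Classes}
Every shape $\alpha$ in $\vec\lambda$ occurs at least twice. By Lemma \ref{lem:reset} we may therefore define $h_{\alpha,j}=H_{ij}$ for every $j$, using any $i\neq j$ with $\lambda^i=\alpha$.

\begin{Def}
The \emph{cyclic energy} of shape $\alpha$ is $E_\alpha=\sum_{j=1}^nh_{\alpha,j}$. The \emph{mean energy} $\overline H_{ij}(T)$ is the average of $H_{ij}$ over the $\tau_i$-orbit of $T$.
\end{Def}

For a standard tableau, $H_{ij}=H_{j-1}$ records whether $j-1$ is a cyclic descent. The next proposition justifies the definition of energy classes in the introduction.

\begin{Prop}\label{prop:conservation}
The function $\overline H_{ij}$ depends only on $\alpha=\lambda^i$ and $\beta=\lambda^j$. The resulting functions $\overline H_{\alpha\beta}$ are invariant under $c$, and $E_\alpha=\sum_\beta n_\beta\overline H_{\alpha\beta}$.
\end{Prop}

\section{Proof of Conservation}

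In this section we lift $\sigma_i$ and $\partial$ to linear operators and deduce Proposition \ref{prop:conservation}. Congruences of operators are modulo the quantum parameter $v$.

\subsection{$R$-matrices}
We work with $U_v'(\widehat{\mathfrak{sl}}_m)$ over $\mathbb C(v)$, with coproduct
\[
\Delta e_i=e_i\otimes k_i^{-1}+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+k_i\otimes f_i .
\]
For a rectangle $\alpha$, let $V_\alpha$ be the Kirillov--Reshetikhin module with highest weight vector $u_\alpha$. It is irreducible over $U_v(\mathfrak{sl}_m)$, and trivial if $\alpha$ has $0$ or $m$ rows. Let $V_\alpha(z)$ be its twist by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$. We need three standard facts.

\begin{itemize}
\item[(F1)] The module $V_\alpha$ has a crystal base $B_\alpha$, possibly with signs on the $0$-arrows. The affine crystal $B_\alpha\otimes B_\beta$ is connected \cite{KMN2,Shi}.
\item[(F2)] There is a unique intertwiner $\check R_{\alpha\beta}(z_1/z_2):V_\alpha(z_1)\otimes V_\beta(z_2)\rightarrow V_\beta(z_2)\otimes V_\alpha(z_1)$ that is rational in $z_1/z_2$ and sends $u_\alpha\otimes u_\beta$ to $u_\beta\otimes u_\alpha$. These maps satisfy the Yang--Baxter equation and $\check R_{\beta\alpha}(z^{-1})\check R_{\alpha\beta}(z)=1$ \cite{FR,KMN1}.
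\item[(F3)] At $v=1$ the module $V_\alpha$ specializes to an evaluation module of $\mathfrak{sl}_m[t^{\pm1}]$ at some point $a_\alpha\in\mathbb C^\times$.
\end{itemize}

The following lemma is essentially known; compare \cite{KMN1}. We include a proof because we need regularity in $v$ and $z$ jointly.

\begin{Lem}\label{lem:R}
\begin{enumerate}
\item In bases lifting the crystal bases, $\check R_{\alpha\beta}(z)$ has entries in $\mathbb C[z^{\pm1}][[v]]$, and $\check R_{\alpha\beta}(z)(b\otimes b')\equiv\pm z^{H(b\otimes b')}\sigma(b\otimes b')$.
\item We have $\check R_{\alpha\alpha}(1)=1$. In particular, the signs in (1) are $+$ when $\alpha=\beta$.
\item If $z\in\mathbb C^\times$ and $a_\alpha z\neq a_\beta$, then $\check R_{\alpha\beta}(z)$ specializes at $v=1$ to the flip of the two factors.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\omega$ be a Puiseux series in $v$ of valuation zero, with coefficients in $\mathbb C$ or $\mathbb C(z)$. Consider a nonzero intertwiner $V_\alpha(\omega)\otimes V_\beta(1)\rightarrow V_\beta(1)\otimes V_\alpha(\omega)$. Rescale it so that it preserves the crystal lattices and has nonzero reduction. The reduction commutes with the Kashiwara operators, so by connectedness it cannot kill $u_\alpha\otimes u_\beta$. This has two consequences. No nonzero intertwiner kills $u_\alpha\otimes u_\beta$, and an intertwiner sending it to $u_\beta\otimes u_\alpha$ preserves the lattices.

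Take $\omega=z$. Then $\check R_{\alpha\beta}(z)$ has no pole along $v=0$, and its reduction is found by following crystal arrows from $u_\alpha\otimes u_\beta$. A $0$-arrow contributes $z^{\pm1}$ exactly when it acts on the factor $B_\alpha$. This is the recursion defining the local energy, so the formula in (1) follows.

Let $g(v,z)\in\mathbb C[v,z]$ be the least common denominator of the entries, so $g(0,z)\neq0$. If $g(0,z)$ had a nonzero root, then $\check R_{\alpha\beta}$ would have a pole at a Puiseux series $z=\omega$ of valuation zero. The leading Laurent coefficient there would be a nonzero intertwiner killing $u_\alpha\otimes u_\beta$. Hence $g(0,z)$ is a monomial, and $g$ is a unit of $\mathbb C[z^{\pm1}][[v]]$. This proves (1). Part (2) holds because $\check R_{\alpha\alpha}(1)-1$ kills $u_\alpha\otimes u_\alpha$.

For (3), rescale by a power of $v-1$ so that the specialization exists and is nonzero. Its source is a tensor product of evaluation modules at distinct points, which is generated by $u_\alpha\otimes u_\beta$. The specialization is therefore a nonzero multiple of the flip. The normalization shows that no rescaling was needed and that the multiple is $1$.
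\end{proof}

\subsection{Rotation}
Let $\Inv_v(\vec\lambda)$ be the space of $U_v(\mathfrak{sl}_m)$-invariants in $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n}$. By \cite{Kas}, its intersection with the crystal lattice has a basis lifting $RT_m(\vec\lambda)$. All matrices below are written in such bases. On weight vectors define
\begin{align*}
\Omega(x_1\otimes x_2\otimes\cdots\otimes x_n)=v^{\langle\wt x_1,2\rho\rangle}\,x_2\otimes\cdots\otimes x_n\otimes x_1 .
\end{align*}
Then $\Omega^n=1$ on vectors of weight zero. The next lemma goes back to Lusztig \cite[\S28.2]{Lus}; see also \cite{Wes}.

\begin{Lem}\label{lem:rotation}
The map $\Omega$ preserves invariants. On invariants it is regular at $v=0$, and $\Omega\equiv(-1)^{\langle\lambda^1,2\rho\rangle}\partial$.
\end{Lem}
\begin{proof}
Put $\lambda=\lambda^1$. Decompose the product of the last $n-1$ factors into irreducibles, compatibly with its crystal base \cite{Kas}. It suffices to treat the invariant line of $V_\lambda\otimes V'$, where $V'$ is dual to $V_\lambda$.

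Write an invariant as $x=\sum_\nu x_\nu$, where the two factors of $x_\nu$ have weights $\nu$ and $-\nu$. Let $\theta_i$ be a simple root. The equation $f_ix=0$ says that
\begin{align}\label{eq:invariant}
(f_i\otimes1)x_{\nu+\theta_i}=-v^{\langle\nu,\theta_i\rangle}(1\otimes f_i)x_\nu\qquad\text{for all }\nu.
\end{align}
Since $\langle\theta_i,2\rho\rangle=\langle\theta_i,\theta_i\rangle$, the equation $f_i\Omega x=0$ is the same system. Thus $\Omega x$ is invariant.

For $\nu$ in the Weyl group orbit of $\lambda$, write $x_\nu=c_\nu\,u_\nu\otimes u'_{-\nu}$. Here the extremal vectors are obtained from the highest weight vectors by divided powers, so they lift crystal elements. Normalize $c_\lambda=1$, so that $x$ lifts the invariant crystal element. If $k=\langle\nu,\theta_i\rangle\geq0$, then $k$ applications of \eqref{eq:invariant} give $c_{\nu-k\theta_i}=(-v)^kc_\nu$. Hence $c_{w_0\lambda}=(-v)^{\langle\lambda,2\rho\rangle}$. The coefficient of $u'_{-w_0\lambda}\otimes u_{w_0\lambda}$ in $\Omega x$ is therefore $(-1)^{\langle\lambda,2\rho\rangle}$, as required.
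\end{proof}

\subsection{Commuting Operators}
Attach a parameter $z_i$ to the $i$th factor, and let $\mathcal O=\mathbb C[z_1^{\pm1},\ldots,z_n^{\pm1}]$. Consider two kinds of moves on invariants. The move $s_i$ applies $\check R$ in positions $i,i+1$, evaluated at the ratio of the parameters in those positions. The move $\pi$ applies $\Omega$. In both cases the shapes and parameters travel with their factors.

By (F2), $s_1,\ldots,s_{n-1}$ satisfy the Coxeter relations of $S_n$. We also have $\pi s_{i+1}=s_i\pi$ for $i\leq n-2$, and $\pi^n=1$. These are defining relations for the extended affine symmetric group $S_n\ltimes(\mathbb Z^n/\mathbb Z(1,\ldots,1))$. Each element $w$ of this group thus gives an invertible matrix $M_w(z)$ over $\mathcal O[[v]]$. It depends only on the ratios $z_i/z_j$, and
\begin{align}\label{eq:cocycle}
M_{w'w}(z)=M_{w'}(wz)M_w(z),
\end{align}
where $wz$ is the rearranged sequence of parameters. The shapes are suppressed from the notation.

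The basic translations are $y_1=\pi^{-1}s_{n-1}\cdots s_1$ and $y_{i+1}=\pi^{-1}y_i\pi$. They commute, their product is $1$, and $wy_iw^{-1}=y_{w(i)}$ for $w\in S_n$. They return every shape and parameter to its place. So the operators $K_i(z)=M_{y_i}(z)$ on $\Inv_v(\vec\lambda)$ commute, and $K_1\cdots K_n=1$. By Lemmas \ref{lem:R} and \ref{lem:rotation},
\begin{align}\label{eq:K}
K_i(z)\,T\equiv\pm\prod_{j\neq i}(z_i/z_j)^{H_{ij}(T)}\ \tau_i(T).
\end{align}
Fix an even $N>0$ such that $\tau_i^{N/2}=1$ for all $i$. With $\mathbf e_1,\ldots,\mathbf e_n$ the standard basis of $\mathbb Q^n$, we get
\begin{align}\label{eq:KN}
K_i(z)^N\,T\equiv z^{NA_i(T)}\,T,\qquad A_i(T)=\sum_{j\neq i}\overline H_{ij}(T)(\mathbf e_i-\mathbf e_j).
\end{align}

Let $S_{\vec\lambda}\subseteq S_n$ be the stabilizer of the sequence $\vec\lambda$. Its action is where the cocharge enters.

\begin{Lem}\label{lem:diagonal}
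For $w\in S_{\vec\lambda}$ we have $\displaystyle M_w(z)\,T\equiv\prod_{i=1}^n\big(z_i/(wz)_i\big)^{D_i(T)}\ T$.
\end{Lem}
\begin{proof}
The right side also satisfies \eqref{eq:cocycle}, so we may assume that $w$ transposes two positions $i<i'$ of equal shape. Let $w'=s_{i'-2}\cdots s_i$. Then $w'w=s_{i'-1}w'$, and so
\begin{align*}
M_w(z)=M_{w'}(wz)^{-1}\,M_{s_{i'-1}}(w'z)\,M_{w'}(z).
\end{align*}
Modulo $v$, the rightmost factor sends $T$ to $\pm\prod_{i<j<i'}(z_i/z_j)^{H_{ij}(T)}\,T'$, where $T'=\sigma_{i'-2}\cdots\sigma_i(T)$. The middle factor multiplies $T'$ by $(z_i/z_{i'})^{H_{ii'}(T)}$, by Lemma \ref{lem:R}(2). The leftmost factor undoes the first step, with the same sign and with $z_{i'}$ in place of $z_i$. Altogether $T$ is multiplied by $z_i/z_{i'}$ to the power $\sum_{j=i+1}^{i'}H_{ij}(T)$. By Lemma \ref{lem:reset} this exponent is $D_i(T)-D_{i'}(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conservation}]
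For $w\in S_{\vec\lambda}$ we have $M_w(z)K_i(z)=K_{w(i)}(wz)M_w(z)$, and $M_w$ is diagonal modulo $v$. By \eqref{eq:K} this gives $\tau_{w(i)}=\tau_i$. By \eqref{eq:KN} it gives $\overline H_{w(i)w(j)}=\overline H_{ij}$, which is the first assertion. The second follows because $\overline H_{ij}\circ c=\overline H_{i+r,j+r}$.

Let $i\neq i'$ be positions of shape $\alpha$. The monomial in \eqref{eq:K} equals $\prod_{j=1}^n(z_i/z_j)^{h_{\alpha,j}(T)}$, so
\[
K_{i'}^{-1}K_i\,T\equiv\pm(z_i/z_{i'})^{E_\alpha(T)}\,T .
\]
This operator commutes with $K_i$. Therefore $E_\alpha$ is constant on $\tau_i$-orbits. Averaging $E_\alpha=\sum_jh_{\alpha,j}$ over an orbit proves the last assertion.
\end{proof}

\begin{Rem}\label{rem:number}
Place the highest element of $B_\alpha$ to the left of $T$, move it through $T$, and let $E'_\alpha(T)$ be the sum of the local energies. As in Lemma \ref{lem:reset}, the terms of $E_\alpha'$ and $E_\alpha$ agree beyond position $r$, so $\lvert E_\alpha-E'_\alpha\rvert\leq r\lvert\alpha\rvert$. By \cite{Sak}, $E'_{(s^a)}(T)=\sum_k\min(s,\nu^{(a)}_k)$, where $\nu$ is the configuration attached to $T$ in \cite{KSS}.

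Now let $m=2$ and $\vec\lambda=((1),(2),\ldots,(t))^l$, with $l\geq4$ even. Every partition of $lt(t+1)/4$ with at most $l/2$ parts has nonnegative vacancy numbers, so it occurs as a configuration. For fixed $t$, its first $t$ columns can be chosen in at least a constant times $l^t$ ways. The number of energy classes is therefore also at least a constant times $l^t$.
\end{Rem}

\section{Cyclic Sieving on Energy Classes}

Fix an energy class $X$ and a primitive $l$th root of unity $\xi$. Choose multiplicatively independent positive reals $z_1^\circ,\ldots,z_r^\circ$ such that the numbers $\lvert a_{\lambda^i}\rvert z_i^\circ$ are distinct. Extend them to a point $z^\circ\in(\mathbb C^\times)^n$ by $z^\circ_{i+r}=\xi^{-1}z^\circ_i$. Then $\pi^rz^\circ=\xi^{-1}z^\circ$.

Let $P=\Omega^r$, acting on $\Inv_v(\vec\lambda)$. The integer $\kappa$ equals $\frac l2\langle\lambda^1+\cdots+\lambda^r,2\rho\rangle$, so $\xi^\kappa=(-1)^{\langle\lambda^1+\cdots+\lambda^r,2\rho\rangle}$. Lemma \ref{lem:rotation} and \eqref{eq:cocycle} give
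\begin{align}\label{eq:P}
P\equiv\xi^{\kappa}c,\qquad P^{-1}K_i(\xi\pi^rz)P=K_{i+r}(z).
\end{align}

\subsection{Lifting an Energy Class}
Let $\Pi_X$ be the coordinate projection onto the span of $X$. The eigenvalues in \eqref{eq:KN} distinguish the energy classes for generic $z$, but they may collide at $z^\circ$. We show that such collisions happen only in codimension at least two.

For $T\in X$ and $T'\notin X$, define the closed subgroup
\begin{align*}
Z_{T,T'}=\big\{z\in(\mathbb C^\times)^n\ \big\vert\ z^{NA_i(T)}=z^{NA_i(T')}\text{ for all }i\big\}.
\end{align*}
Its codimension is the rank of the matrix $Q$ with rows $A_i(T)-A_i(T')$. The off-diagonal entries of $Q$ are $\overline H_{ij}(T')-\overline H_{ij}(T)$, so $Q\neq0$.

\begin{Lem}\label{lem:codim}
If $z^\circ\in Z_{T,T'}$, then $Z_{T,T'}$ has codimension at least two.
\end{Lem}
\begin{proof}
Suppose that $Q$ has rank one. By Proposition \ref{prop:conservation}, its row space is a line in $\mathbb Q^n$ that is stable under $S_{\vec\lambda}=\prod_\alpha S_{n_\alpha}$. The nontrivial constituents of $\mathbb Q^n$ are pairwise nonisomorphic irreducibles of dimensions $n_\alpha-1$. So either the line is fixed pointwise, or it is spanned by $\mathbf e_i-\mathbf e_{i'}$, where $i,i'$ are the only two positions of some shape $\alpha$.

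In the first case a nonzero row $u$ of $Q$ is $r$-periodic. Then $\lvert(z^\circ)^{Nu}\rvert=\prod_{j\leq r}(z_j^\circ)^{Nlu_j}\neq1$, so $z^\circ\notin Z_{T,T'}$.

In the second case all columns other than $i,i'$ vanish. For $j\neq i,i'$ we have both $Q_{ji}=-Q_{ji'}$ and $Q_{ji}=Q_{ji'}$, so row $j$ vanishes too. Thus the mean energies of $T$ and $T'$ differ only in $\overline H_{\alpha\alpha}$, where $n_\alpha=2$. This puts $T'$ in $X$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:lift}
There is an idempotent matrix $\Pi$ over $\mathbb C[[v]]$ that commutes with $P$ and with every $K_i(z^\circ)$, and satisfies $\Pi\equiv\Pi_X$.
\end{Prop}
\begin{proof}
Let $\mathcal K$ be the commutative $\mathbb C(z_1,\ldots,z_n)[[v]]$-algebra generated by the matrices $K_i(z)$. It contains at most one idempotent congruent to $\Pi_X$. Indeed, the difference of two such idempotents equals its own cube and is divisible by $v$, so it is zero.

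Let $x\in(\mathbb C^\times)^n$ lie outside all the $Z_{T,T'}$, and let $\mathcal O_x$ be the local ring of $\mathcal O$ at $x$. Let $F$ be a generic complex linear combination of the $K_i^N$. By \eqref{eq:KN}, $F$ is diagonal modulo $v$. At $x$, its diagonal entries indexed by $X$ differ from all the remaining ones. Modulo $v$, the characteristic polynomial of $F$ is thus a product of two monic polynomials over $\mathcal O_x$ that generate the unit ideal, one for $X$ and one for its complement. Hensel's lemma lifts this factorization to $\mathcal O_x[[v]]$. The Chinese remainder theorem then gives an idempotent $\Pi(z)\in\mathcal O_x[[v]][F]\subseteq\mathcal K$ congruent to $\Pi_X$.

By uniqueness, $\Pi(z)$ does not depend on $x$. So each coefficient of each entry of $\Pi(z)$, as a series in $v$, is a rational function of $z$ that is regular outside the finite union $\bigcup Z_{T,T'}$. The poles of a rational function on $(\mathbb C^\times)^n$ have pure codimension one. By Lemma \ref{lem:codim}, all these coefficients are regular at $z^\circ$. Put $\Pi=\Pi(z^\circ)$. This is an idempotent that commutes with the $K_i(z^\circ)$ and is congruent to $\Pi_X$.

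Finally, \eqref{eq:P} shows that $P^{-1}\Pi(\xi\pi^rz)P$ is an idempotent in $\mathcal K$. It is congruent to $c^{-1}\Pi_Xc=\Pi_X$, so it equals $\Pi(z)$. Setting $z=z^\circ$ gives $P^{-1}\Pi P=\Pi$.
\end{proof}

\subsection{Comparison of Traces}
For $k\in\mathbb Z/l$ set $Y_k=K_{(k-1)r+1}(z^\circ)\cdots K_{kr}(z^\circ)$. These operators commute, and
\begin{align}\label{eq:Y}
P^{-1}Y_kP=Y_{k+1},\qquad Y_1\cdots Y_l=1 .
\end{align}
The element $w=\pi^ry_1\cdots y_r=(s_{n-1}\cdots s_1)^r$ lies in $S_{\vec\lambda}$, and $wz^\circ=\xi^{-1}z^\circ$. By Lemma \ref{lem:diagonal}, the operator $G=PY_1=M_w(z^\circ)$ satisfies
\begin{align}\label{eq:G}
G\,T\equiv\xi^{D(T)}\,T .
\end{align}

\begin{Lem}\label{lem:roots}
No root of unity other than $1$ is an eigenvalue of $Y_1$.
\end{Lem}
\begin{proof}
Write $y_1\cdots y_r$ as a word in the $s_i$ and $\pi^{\pm1}$. The corresponding product of maps $\check R$ and $\Omega^{\pm1}$ is an operator $\widetilde Y$ on the whole tensor product. It is defined over $\mathbb C(v)$ and restricts to $Y_1$. The $n$ numbers $a_{\lambda^i}z_i^\circ$ are distinct. So at $v=1$ each $\check R$ becomes a flip, by Lemma \ref{lem:R}(3), and $\Omega$ becomes the ordinary rotation. Since every factor returns to its place, $\widetilde Y$ specializes to the identity. For a constant $\omega\neq1$, the rational function $\det(\widetilde Y-\omega)$ is therefore nonzero at $v=1$.
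\end{proof}

\begin{Prop}\label{prop:trace}
If $a,b\geq0$ and $\gcd(a+b,l)=1$, then $\displaystyle\sum_{T\in X^{c^a}}\xi^{b(\kappa+D(T))}=\lvert X^c\rvert$.
\end{Prop}
\begin{proof}
By \eqref{eq:Y}, $P^aG^b=P^{a+b}Y$ for some monomial $Y$ in the $Y_k$. Extend scalars to an algebraic closure of $\mathbb C((v))$. Decompose the image of $\Pi$ into joint generalized eigenspaces for $Y_1,\ldots,Y_l$.

Both $P^{a+b}$ and $P^{a+b}Y$ permute these spaces by shifting the list of eigenvalues through $a+b$ places. Only a space whose list is fixed by the shift can contribute to either trace. Since $\gcd(a+b,l)=1$, such a list has the form $(\omega,\ldots,\omega)$. Then $\omega^l=1$ by \eqref{eq:Y}, and $\omega=1$ by Lemma \ref{lem:roots}.

Let $W$ be the generalized eigenspace for $(1,\ldots,1)$. Let $I$ be the ideal generated by the $Y_k-1$ in the algebra generated by the $Y_k$. The subspaces $I^jW$ form a finite $P$-stable filtration, and $Y$ acts trivially on its quotients. Hence
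\begin{align*}
\tr(\Pi P^aG^b)=\tr(\Pi P^{a+b}).
\end{align*}
Both sides lie in $\mathbb C[[v]]$. By \eqref{eq:P} and \eqref{eq:G}, their constant terms are
\[
\xi^{a\kappa}\sum_{T\in X^{c^a}}\xi^{bD(T)}\qquad\text{and}\qquad\xi^{(a+b)\kappa}\,\lvert X^{c}\rvert .
\]
The claim follows because $\xi^\kappa=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:csp} and \ref{thm:joint}]
The classes are stable under $c$ by Proposition \ref{prop:conservation}, so it remains to prove Theorem \ref{thm:joint}. Let $d=\gcd(a,b,l)$, so that $X^{c^a}\cap X^{c^b}=X^{c^d}$. The case $d=l$ is trivial. Otherwise replace $(r,l,\zeta,a,b)$ by $(rd,l/d,\zeta^d,a/d,b/d)$. This changes neither the energy classes nor the statement. So we may assume $\gcd(a,b,l)=1$, and the right side is $\lvert X^c\rvert$.

Suppose first that $l$ is odd or that one of $a,b$ is even. Then $\epsilon=1$. For each prime $p\mid l$ there is a nonzero residue $u$ with $a+ub\not\equiv0\pmod p$. By the Chinese remainder theorem, choose $u>0$ such that both $u$ and $a+ub$ are prime to $l$. Choose $\xi$ with $\xi^u=\zeta$, and apply Proposition \ref{prop:trace} to the pair $(a,ub)$.

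Now suppose that $l$ is even and $a,b$ are odd. Then $k$ is the $2$-part of $l$. Put $n'=n/k$. Every $T\in X^{c^a}$ is fixed by $c^{l/k}=\partial^{n'}$, so $h_{\lambda^i,j}(T)$ is $n'$-periodic in both $i$ and $j$. It follows that
\[
\mathcal E(T)/k^2=\sum_{1\leq i,j\leq n'}h_{\lambda^i,j}(T).
\]
Each term of this sum occurs in $D(T)=\sum_{1\leq i<j\leq n}h_{\lambda^i,j}(T)$ either $\binom k2$ or $\binom k2+k$ times. Also $2\kappa/k=\langle\lambda^1+\cdots+\lambda^{n'},2\rho\rangle$ is an integer. Therefore
\begin{align*}
\kappa+D(T)\equiv\frac k2\left(\frac{\mathcal E(T)}{k^2}+\frac{2\kappa}k\right)\pmod k .
\end{align*}
Write $\zeta^b=\eta\zeta^{b'}$, where $\eta$ has order $k$ and $\zeta^{b'}$ has odd order. The congruence says that $\eta^{\kappa+D(T)}=\epsilon(T)$. So the left side of Theorem \ref{thm:joint} is $\sum_{T\in X^{c^a}}\zeta^{b'(\kappa+D(T))}$. Here $b'$ is even and $\gcd(a,b',l)=1$, so the first case applies.
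\end{proof}

\subsection{Other Classical Types}
Let $\mathfrak g$ be of type $B$, $C$ or $D$. Let each $\lambda^i$ be a multiple of a fundamental weight, and let $B_{\lambda^i}$ be the Kirillov--Reshetikhin crystal for the untwisted affinization of $\mathfrak g$. Define tableaux and promotion using the underlying $\mathfrak g$-crystals. Let $\sigma$ and $H$ be the combinatorial $R$-matrix and the local energy, normalized as in Lemma \ref{lem:R}(1).

\begin{Thm}
Theorems \ref{thm:csp} and \ref{thm:joint} hold in this setting, with $\kappa=\langle\lambda^1+\cdots+\lambda^n,\rho^\vee\rangle$.
\end{Thm}
\begin{proof}
The type was used only in Lemmas \ref{lem:R} and \ref{lem:rotation}. Fact (F1) holds by \cite{OS,Oka}, and (F2) holds in all types.

For (F3), note that the roots of the Drinfeld polynomial of $V_\alpha$ all specialize to one nonzero number at $v=1$. By \cite{CP}, the lattice generated by $u_\alpha$ then specializes to a cyclic $\mathfrak g[t^{\pm1}]$-module that is killed by $\mathfrak g\otimes(t-a_\alpha)^j\mathbb C[t^{\pm1}]$ for some $a_\alpha$ and $j$. By the Chinese remainder theorem, a tensor product of two such modules at distinct points is generated by $u_\alpha\otimes u_\beta$. This is all that Lemma \ref{lem:R}(3) needs.

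In Lemma \ref{lem:rotation} we decompose the first factor into irreducibles as well. The recursion becomes $c_{\nu-k\theta_i}=(-v^{\langle\theta_i,\theta_i\rangle/2})^kc_\nu$, with $k=\langle\nu,\theta_i^\vee\rangle$. A constituent of highest weight $\lambda$ thus gives the sign $(-1)^{\langle\lambda,2\rho^\vee\rangle}$. This sign is the same for all constituents, since their weights differ by elements of the root lattice.
\end{proof}

\begin{Rem}
We leave two questions open. First, when $l=2$ we do not know whether $\overline H_{\alpha\alpha}$ can also be prescribed for a shape with $n_\alpha=2$. This is exactly the case that Lemma \ref{lem:codim} cannot handle. Second, the box-ball system has a conserved energy for every rectangle, whether or not it occurs in $\vec\lambda$. One would like a version of Theorem \ref{thm:csp} that prescribes all of them. Our operators $K_i$ exist only for the shapes that occur, and we have not proved such a version.
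\end{Rem}

\subsection{Example Computation of the Energies}
We return to Example \ref{ex:main}. Write a row as a word and a column in brackets. The tableau $T_1$ is
\[
11\otimes[12]\otimes23\otimes[23]\otimes13\otimes[23].
\]
The element $11\otimes[12]$ lies in the component of shape $(3,1)$. So $H_{12}(T_1)=0$, and $\sigma$ sends this element to $[12]\otimes11$. Next, $11\otimes23$ lies in the component of shape $(2,2)$, so $H_{13}(T_1)=2$. The first four rows of the following table are computed in this way.
\[
\begin{array}{c|ccc|ccc}
&T_1&T_2&T_3&T_4&T_5&T_6\\\hline
H_{12}&0&0&1&1&0&0\\
H_{13}&2&1&1&1&2&2\\
H_{23}&1&0&0&0&1&0\\
H_{24}&0&1&0&1&0&1\\\hline
E_{(2)}&5&5&5&6&6&6\\
E_{(1,1)}&2&2&2&3&3&3\\
D&10&6&8&12&9&9
\end{array}
\]
All other $H_{ij}$, and hence the last three rows, follow from Lemma \ref{lem:reset} and $H_{i+2,j+2}=H_{ij}\circ c$, where $c$ acts by $T_1\mapsto T_2\mapsto T_3\mapsto T_1$. For instance, $(D_1,\ldots,D_5)=(4,2,2,1,1)$ on $T_1$.

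The first three tableaux form a $c$-orbit, and $\tau_1$ acts on the others by $T_4\mapsto T_5\mapsto T_6\mapsto T_4$. So there are exactly two energy classes. With the shapes in the order $(2),(1,1)$, their matrices of mean energies are
\[
\frac13\begin{pmatrix}4&1\\1&1\end{pmatrix}\qquad\text{and}\qquad\frac13\begin{pmatrix}5&1\\1&2\end{pmatrix}.
\]

\end{document}
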